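\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Stable Lagrangian cones]{Stable Hamiltonian stationary Lagrangian cones in $\mathbb{C}^3$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We determine all Hamiltonian stable Lagrangian cones in $\C^3$ whose link is an embedded flat
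torus. Apart from the Harvey--Lawson cone they form an infinite family with non-zero mean
curvature, so a stable Lagrangian $3$-fold can have isolated conical singularities which are not
special Lagrangian. These cones are strict local minimisers of volume and, unlike the
Schoen--Wolfson cones in $\C^2$, they realise every positive even minimal Maslov number.
\end{abstract}

\maketitle

\section{Introduction.}

A Lagrangian cone $\caC\subset\C^n$, smooth away from its vertex, is called Hamiltonian stationary
if the first variation of its volume vanishes for every Hamiltonian deformation with compact
support in $\caC\setminus\{0\}$. It is Hamiltonian stable if, in addition, the second variation
is never negative. Both notions are due to Oh \cite{Oh}. Such cones are the natural models for
the isolated singularities which can form when one minimises volume among Lagrangian submanifolds.

For $n=2$ they are well understood. Schoen \& Wolfson \cite[\S 7]{SchW} showed that the stationary
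cones are the cones over the curves $(\sqrt q\,e^{ip\theta},\sqrt p\,e^{-iq\theta})$, for coprime
positive integers $p,q$, and that such a cone is stable exactly when $|p-q|\leq 1$. Gaia, Li \&
Orriols \cite{GaiLO} have recently proved that all the stable ones minimise area among Lagrangian
discs. The non-flat ones have non-zero mean curvature, and they are the reason why a Lagrangian
minimiser in a K\"ahler--Einstein surface can fail to be a minimal surface.

Much less is known for $n=3$, the case relevant to Calabi--Yau threefolds. Stationary cones are
plentiful (see, for example, \cite{Iri,LeeW,HasK}), but one expects stability to exclude most of
them. Special Lagrangian cones are stable because they are calibrated \cite{HarL}. A stationary
cone is necessarily special when its link has first Betti number zero \cite{Iri,CheY}, and the
singularities of Hamiltonian stationary graphs are modelled on special cones \cite{BhaOS}. This
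raises the question of whether a stable cone in $\C^3$ with an isolated singularity can have
non-zero mean curvature at all. The first candidates are the cones introduced by Iriyeh \cite{Iri},
\begin{equation}\label{eq:cone}
\caC(\bp)=\{r(\sqrt{p_1}\,e^{i\theta_1},\sqrt{p_2}\,e^{i\theta_2},\sqrt{p_3}\,e^{i\theta_3}):
r\geq 0,\ \textstyle\sum_jp_j\theta_j\in2\pi\Z\},
\end{equation}
where the weights $\bp=(p_1,p_2,p_3)$ are positive integers with no common factor. The cone
$\caC(1,1,1)$ is the special Lagrangian cone of Harvey \& Lawson, and all the others have non-zero
mean curvature. Iriyeh also began the study of their stability. We know of no earlier
classification, nor of any stable example other than $\caC(1,1,1)$.

The purpose of this article is to answer the question above and to decide the stability of every
cone in this family. We prove:

\begin{thm}\label{thm:main}
Let $\caC\subset\C^3$ be a Hamiltonian stationary Lagrangian cone whose link is a closed,
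connected, embedded flat surface. Then $\caC$ is unitarily congruent to some $\caC(\bp)$. It is
Hamiltonian stable if and only if, after reordering, $\bp=(p,q,q)$ with
\begin{equation}\label{eq:criterion}
p\geq q\quad\text{and}\quad 4p^2+4pq-11q^2\leq 4.
\end{equation}
Each of these stable cones is a strict local minimiser of volume among its Hamiltonian
deformations, in the sense of proposition \ref{prop:local}.
\end{thm}

The criterion \eqref{eq:criterion} holds whenever $1\leq p/q<\sqrt3-\frac12$. It also holds for an
infinite sequence of exceptional pairs, $(p,q)=(5,4),(69,56),(961,780),\ldots$, which come from a
Pell equation. After the Harvey--Lawson cone, the stable cones with the smallest weights are
$\caC(5,4,4)$, $\caC(6,5,5)$ and $\caC(7,6,6)$.

Two features of the theory in $\C^2$ do not survive in $\C^3$. In $\C^2$ a non-flat stable cone has
minimal Maslov number $2$, whereas $\caC(p,q,q)$ has minimal Maslov number $2(p-q)$, which can be
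any positive even number. In $\C^2$ every multiple cover of a non-flat cone is unstable, whereas
$\caC(p,q,q)$ has stable covers of every degree when $1<p/q<\sqrt3-\frac12$.

We begin, as Schoen \& Wolfson do, by expanding the second variation in Fourier modes on the link,
with the radial variable separated in the manner of Simons \cite{Sim}. This shows that the cone is
stable precisely when a lattice $\Lambda$ in a Euclidean plane misses the region where a certain
quartic $\Phi$ is negative. If the mean curvature is not zero this region is never empty, so
stability depends on the arithmetic of the weights. The key point is that $\Lambda$ contains the
gradient $b$ of the Lagrangian angle, and is therefore arranged along lines parallel to $b$ in
steps of length at most $|b|$. The negative region has thickness of order $|b|^{1/2}$, so a line
which crosses it properly must leave a lattice point inside. We show that this happens unless two
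of the weights agree, and the remaining cases can be computed exactly.

Two questions are left open. We do not classify stable cones whose links are not flat, and we do
not prove that our cones minimise volume globally. In \S\ref{sec:local} we show that the second
question cannot be settled by a calibration.

\section{Lagrangian cones in $\C^3$.}

Let $J$ and $\omega=\ip{J\,\cdot}{\cdot}$ be the complex structure and K\"ahler form of $\C^n$. A
Lagrangian submanifold $L$ with second fundamental form $A$ carries the symmetric cubic form
$\ip{A(u,v)}{Jv'}$. Its mean curvature vector $H=\operatorname{tr}A$ equals $J\nabla\beta$, where
the Lagrangian angle $\beta$ is defined locally by
$dz_1\wedge\cdots\wedge dz_n|_L=e^{i\beta}\,d\mathrm{vol}$. We use the following two results of Oh
\cite{Oh}. First, $L$ is Hamiltonian stationary if and only if $\Delta\beta=0$. Second, suppose this
holds, and let $f_t$ be a family of Lagrangian immersions starting at $L$ with
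$f_t^*(\partial_tf\rfloor\omega)=dh_t$, for functions $h_t$ supported in a fixed compact set. Then
the second derivative of the volume at $t=0$ is $\caQ(h_0)$, where
\begin{equation}\label{eq:Oh}
\caQ(h)=\int_L\Big((\Delta h)^2-2\ip{A(\nabla h,\nabla h)}{H}+\ip{J\nabla h}{H}^2\Big).
\end{equation}
So a stationary cone $\caC$ is stable when $\caQ(h)\geq0$ for all
$h\in C_c^\infty(\caC\setminus\{0\})$.

\subsection{Cones over flat tori.}
The link of a Lagrangian cone in $\C^3$ is a Legendrian surface in $S^5$. Since $\beta$ is constant
along rays, the cone is stationary exactly when $\beta$ is harmonic on the link.

Fix $\bp$ as in \eqref{eq:cone} and set $w_j=p_j/(p_1+p_2+p_3)$. The link of $\caC(\bp)$ is the
image of the torus $T=\{\theta\in(\R/2\pi\Z)^3:\sum p_j\theta_j=0\}$ under the embedding $F$ with
components $F_j=\sqrt{w_j}\,e^{i\theta_j}$. This torus is connected because the weights have no
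common factor. Its tangent plane and induced metric are
\[
E=\{v\in\R^3:\textstyle\sum_jw_jv_j=0\},\qquad \ip uv=\sum_jw_ju_jv_j.
\]
From now on, inner products and norms of elements of $E$ or $\R^3$ refer to this formula. For
$v\in E$ the derivative $\partial_vF$ has components $iv_jF_j$. It follows that the link is
Legendrian, that its cubic form is
\[
S(u,v,v')=\sum_jw_ju_jv_jv_j',
\]
and that $\beta=\theta_1+\theta_2+\theta_3$ up to a constant. In particular $\caC(\bp)$ is
stationary. The gradient of $\beta$ on the link is the constant vector
\begin{equation}\label{eq:b}
b=(w_1^{-1}-3,\,w_2^{-1}-3,\,w_3^{-1}-3),\qquad \ip bv=v_1+v_2+v_3\quad(v\in E).
\end{equation}
We write $\kappa=|b|$, so that $\kappa^2=\sum_jw_j^{-1}-9$. This vanishes only for $\bp=(1,1,1)$.

The next statement is essentially known (compare the description of homogeneous tori in $\CP^2$ by
H\'elein \& Romon \cite{HelR}), but the proof is short.

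\begin{prop}\label{prop:flat}
A Hamiltonian stationary Lagrangian cone in $\C^3$ whose link is closed, connected and flat is
unitarily congruent to some $\caC(\bp)$.
\end{prop}
\begin{proof}
Passing to the oriented cover, we may assume the link is an immersion $F$ of a flat torus, with
orthonormal flat coordinates $x,y$. The trace of its cubic form $S$ is the harmonic form $d\beta$,
which has constant coefficients. By the Codazzi equation $\nabla S$ is totally symmetric, so
\[
\sum_k\partial_k\partial_kS_{ijl}=\partial_i\partial_j\sum_kS_{kkl}=0.
\]
Hence $S$ has constant coefficients. The unitary frame $(F,F_x,F_y)$ therefore has a constant
Maurer--Cartan form, and $F=\exp(xM_1+yM_2)F(0)$ for commuting skew-Hermitian matrices $M_1,M_2$.
After diagonalising these, $F_j=\sqrt{w_j}\,e^{i\theta_j}$ with each $\theta_j$ linear in $(x,y)$.
Every $w_j$ is positive because the frame spans $\C^3$, and the Legendrian condition is
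$\sum w_j\,d\theta_j=0$. Finally, the image is compact only if the $w_j$ are rational.
\end{proof}

\subsection{The second variation.}
The characters of $T$ are the functions $e^{i\sum m_j\theta_j}$ with $m\in\Z^3$. We can write such a
character as $e^{i\ip v\theta}$, where $v\in E$ has components $v_j=m_j/w_j-(m_1+m_2+m_3)$. These
vectors form a lattice $\Lambda\subset E$. It is generated by the vectors $a_1,a_2,a_3$ for which
$\ip{a_j}u=u_j$ for all $u\in E$, and by \eqref{eq:b}
\[
b=a_1+a_2+a_3\in\Lambda.
\]
We define the \emph{stability polynomial} on $E$ to be
\begin{equation}\label{eq:Phi}
\Phi(v)=(|v|^2-\tfrac34)^2-2S(b,v,v)+\ip bv^2.
\end{equation}

\begin{prop}\label{prop:Fourier}
Let $r$ be the distance to the vertex and set $\tau=\log r$. Write
$h\in C_c^\infty(\caC(\bp)\setminus\{0\})$ as
$h=r^{1/2}\sum_{v\in\Lambda}g_v(\tau)e^{i\ip v\theta}$. Then
\begin{equation}\label{eq:Q}
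\caQ(h)=\Area(T)\sum_{v\in\Lambda}\int_\R
\Big(|g_v''|^2+(2|v|^2+\tfrac52)|g_v'|^2+\Phi(v)|g_v|^2\Big)d\tau.
\end{equation}
Consequently $\caC(\bp)$ is Hamiltonian stable if and only if $\Phi\geq0$ on $\Lambda$.
\end{prop}
\begin{proof}
The form \eqref{eq:Oh} is invariant under $T$, so distinct characters are orthogonal for its
Hermitian extension. At radius $r$ we identify the tangent space of the cone isometrically with
$\R\partial_r\oplus E$. Then $\nabla\beta=b/r$, while the cubic form of the cone equals $S/r$ on $E$
and vanishes if any argument is radial. For $h=r^{1/2}g(\tau)e^{i\ip v\theta}$ the $E$-component of
$\nabla h$ is $ihv/r$, and
\[
\Delta h=r^{-3/2}\big(g''+2g'+(\tfrac34-|v|^2)g\big)e^{i\ip v\theta}.
\]
The volume element is $r^3\,d\tau\,dA$, where $dA$ is the area element of $T$. So this mode
contributes $\Area(T)$ times
\[
\int_\R\Big(\big|g''+2g'+(\tfrac34-|v|^2)g\big|^2+\big(\ip bv^2-2S(b,v,v)\big)|g|^2\Big)d\tau.
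\]
Expanding the square and integrating by parts gives \eqref{eq:Q}. If $\Phi\geq0$ on $\Lambda$ then
$\caQ\geq0$. If $\Phi(v)<0$ for some $v\in\Lambda$, fix a non-zero real $\chi\in C_c^\infty(\R)$.
Then $h=r^{1/2}\chi(\tau/\ell)\cos\ip v\theta$ has $\caQ(h)<0$ for large $\ell$.
\end{proof}

\begin{rem}
For the cone in $\C^2$ with indices $p,q$ the same computation replaces $\frac34$ by $1$. The value
of the stability polynomial on the $k$-th mode is then $(k^2-p^2)(k^2-q^2)/(pq)^2$, and we recover
the condition $|p-q|\leq1$ of \cite{SchW}.
\end{rem}

\section{The stability polynomial.}

Throughout this section $\bp\neq(1,1,1)$, so that $\kappa>0$. Let $e=b/\kappa$ and choose $f$ so that
$e,f$ is an orthonormal basis of $E$. We write $(X,Y)$ for the vector $Xe+Yf$. The components of
$f$ satisfy
\begin{equation}\label{eq:f}
\textstyle\sum_jf_j=0,\qquad\sum_jw_jf_j=0,\qquad\sum_jw_jf_j^2=1.
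\end{equation}
Hence $f$ is proportional to $(w_2-w_3,w_3-w_1,w_1-w_2)$. Define
\[
N=\sum_jf_j^2,\qquad\gamma=-2f_1f_2f_3,\qquad d=\min_j|f_j|,
\]
and fix the sign of $f$ so that $\gamma\geq0$. Observe that $d=0$ exactly when two weights agree.

\begin{lem}\label{lem:normal}
There is a real number $c$ for which
\begin{equation}\label{eq:normal}
\Phi(X,Y)=\Big(X^2+Y^2-\frac34-\frac{\kappa^2}4\Big)^2-\frac{3\kappa^2}8-\frac{\kappa^4}{16}
+\kappa\big(c(X^2-Y^2)-2\gamma XY\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:relations}
c^2+\gamma^2=2+\frac{\kappa^2}4,\qquad N=3+\frac{\kappa c}2+\frac{\kappa^2}4,\qquad
\gamma=d(N-2d^2),\qquad 6d^2\leq N.
\end{equation}
\end{lem}
\begin{proof}
The vectors $\mathbf1=(1,1,1)$, $e$, $f$ form an orthonormal basis of $\R^3$, so
$w_j(1+e_j^2+f_j^2)=1$ for each $j$. Hence $S(e,e,u)+S(f,f,u)=\sum_ju_j=\ip bu$ for $u\in E$. By
\eqref{eq:f} each $f_j$ is a root of
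\begin{equation}\label{eq:cubic}
2t^3-Nt+\gamma=0,
\end{equation}
and therefore $S(f,f,f)=\sum w_jf_j^3=-\gamma/2$. Setting $\sigma=S(e,f,f)$ we obtain
\[
S(e,e,e)=\kappa-\sigma,\quad S(e,e,f)=\gamma/2,\quad S(e,f,f)=\sigma,\quad S(f,f,f)=-\gamma/2.
\]
Put $c=2\sigma-\kappa/2$. Then, for $v=(X,Y)$,
\begin{equation}\label{eq:B}
\ip bv^2-2S(b,v,v)=\kappa\big(c(X^2-Y^2)-2\gamma XY\big)-\frac{\kappa^2}2(X^2+Y^2),
\end{equation}
and \eqref{eq:normal} follows by completing the square.

For the componentwise products in $\R^3$ we have $\ip{e^2}{f^2}=\ip{ef}{ef}$. Expanded in the basis
$\mathbf1,e,f$ this reads
\[
1+(\kappa-\sigma)\sigma-\gamma^2/4=\gamma^2/4+\sigma^2,
\]
which is the first relation in \eqref{eq:relations}. The second follows from
$\kappa\sigma=S(b,f,f)=\sum(1-3w_j)f_j^2=N-3$. Since $\sum f_j=0$, the absolute values of the $f_j$
are $d$, $d'$ and $d+d'$ for some $d'\geq d$, so $N\geq6d^2$. The third relation now follows from
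\eqref{eq:cubic} by taking absolute values.
\end{proof}

A single Fourier mode is enough to show that a stable cone has small mean curvature.

\begin{lem}\label{lem:small}
If $\caC(\bp)$ is Hamiltonian stable then $\kappa<\frac12$.
\end{lem}
\begin{proof}
Set $y_j=w_j^{-1}-2$ and order the weights so that $y=y_3$ is the largest of these numbers. Then
$y\geq1$. Put $s=y_1+y_2$, so that $\kappa^2=s+y-3$. The equation $\sum w_j=1$ is equivalent to
\begin{equation}\label{eq:y}
y_1y_2=\frac{4-ys}{1+y}.
\end{equation}
The lattice vector $v=a_1+a_2=(y_1,y_2,-2)$ has $|v|^2=s$, $\ip bv=s-2$ and
$S(b,v,v)=y_1^2+y_2^2+4-3s$. Therefore
\[
\Phi(a_1+a_2)=4y_1y_2+\frac s2-\frac{55}{16}.
\]
We now have three inequalities,
\[
s\leq\frac{201-55y}{56y-8},\qquad s\geq\frac4{y+1},\qquad s\leq y-1+\frac2y.
\]
The first is $\Phi(a_1+a_2)\geq0$ combined with \eqref{eq:y}. The second is
$w_1^{-1}+w_2^{-1}\geq4/(1-w_3)$. The third is $(y-y_1)(y-y_2)\geq0$ combined with \eqref{eq:y} and
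the identity $y^3+y^2+4=(y+2)(y^2-y+2)$.

The first two give $55y^2+78y-233\leq0$, whence $y<1.47$. If $y\geq\frac75$ the first gives $s<1.77$,
so $\kappa^2<0.24$. If $y\leq\frac75$ the third gives $\kappa^2\leq2(y-1)^2/y\leq\frac8{35}$. In both
cases $\kappa^2<\frac14$.
\end{proof}

Next we use the fact that $b\in\Lambda$ to find lattice points near the circle $|v|^2=\frac34$, on
which the first term of \eqref{eq:Phi} vanishes. For $0\leq Y\leq\sqrt3/2$ define
\[
\xi(Y)=\sqrt{\tfrac34-Y^2},\qquad
I(Y)=\big[\max(\xi(Y)-\tfrac14,0),\ \max(\xi(Y)+\tfrac14,\tfrac12)\big],
\]
and, with $t_+=\max(t,0)$, set
\begin{equation}\label{eq:Psi}
\Psi(X,Y)=c(X^2-Y^2)-2\gamma XY+\tfrac12(\tfrac38-Y^2)_+.
\end{equation}

\begin{lem}\label{lem:line}
Suppose $\kappa\leq\frac12$, and let $Y$ be an integer multiple of $d$ with $0\leq Y\leq\sqrt3/2$.
Then there exists $X\in I(Y)$ for which $(X,Y)\in\Lambda$ and $\Phi(X,Y)<\kappa\Psi(X,Y)$.
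\end{lem}
\begin{proof}
The $Y$-coordinate of $a_j$ is $f_j$, so the horizontal line at height $Y$ meets $\Lambda$. Since
$b=(\kappa,0)\in\Lambda$, every closed segment of length $\kappa$ on this line contains a lattice
point. Write $\xi=\xi(Y)$. The expression which is squared in \eqref{eq:normal} equals
$X^2-\xi^2-\kappa^2/4$.

If $\xi\geq\kappa/2$ we choose a lattice point with $|X-\xi|\leq\kappa/2$. Then
$|X^2-\xi^2-\kappa^2/4|\leq\kappa\xi$, so the first three terms of \eqref{eq:normal} have sum less
than
\[
\kappa^2(\xi^2-\tfrac38)=\kappa^2(\tfrac38-Y^2)\leq\tfrac\kappa2(\tfrac38-Y^2)_+.
\]
If $\xi<\kappa/2$ we choose one with $0\leq X\leq\kappa$. Then
$|X^2-\xi^2-\kappa^2/4|\leq3\kappa^2/4$, and the same three terms have negative sum because
$9\kappa^4/16<3\kappa^2/8$. In both cases $X\in I(Y)$.
\end{proof}

\section{The stable cones.}

\subsection{Reduction to two equal weights.}
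It remains to choose the line in lemma \ref{lem:line} so that $\Psi\leq0$. This uses nothing but
the relations \eqref{eq:relations}, and the proof is given in appendix \ref{app:line}.

\begin{lem}\label{lem:choice}
Suppose $0<\kappa\leq\frac12$, and that $c<0$ or $d>0$. Then there is an integer multiple $Y$ of $d$,
with $0\leq Y\leq\sqrt3/2$, such that $\Psi(X,Y)\leq0$ for all $X\in I(Y)$.
\end{lem}

\begin{prop}\label{prop:reduce}
If $\caC(\bp)$ is Hamiltonian stable then, after reordering, $\bp=(p,q,q)$ with $p\geq q$.
\end{prop}
\begin{proof}
We may assume $\bp\neq(1,1,1)$. By lemma \ref{lem:small} we have $\kappa<\frac12$. If $c<0$ or $d>0$
then lemmas \ref{lem:line} and \ref{lem:choice} provide a point of $\Lambda$ at which $\Phi<0$,
contradicting proposition \ref{prop:Fourier}. So $d=0$ and $c\geq0$. The first condition means that
$\bp=(p,q,q)$ after reordering. Then $f=\pm(0,1,-1)/\sqrt{2w_2}$ and $N=w_2^{-1}=2+p/q$. The second
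condition gives $N>3$ by \eqref{eq:relations}, that is, $p>q$.
\end{proof}

\subsection{Cones with two equal weights.}
Let $\bp=(p,q,q)$ with $p\geq q$ coprime, and set
\[
\rho=p/q,\qquad D=4p^2+4pq-11q^2.
\]
We use coordinates $(X,Y)$ in the orthonormal basis
\[
e=\frac{(-2q,p,p)}{\sqrt{2pq}},\qquad f=\sqrt{\frac{\rho+2}2}\,(0,1,-1).
\]
For $p>q$ this is the basis of the previous section, with $\kappa^2=2(\rho-1)^2/\rho$, $\gamma=0$ and
$N=\rho+2$. By \eqref{eq:relations} we have $\kappa c+\kappa^2/2=2(\rho-1)$, and so \eqref{eq:B} gives
\begin{equation}\label{eq:Phisym}
\Phi(X,Y)=(X^2+Y^2-\tfrac34)^2+2(\rho-1)(X^2/\rho-Y^2).
\end{equation}
This also holds for $p=q$, since then $b=0$.

The character with exponent $m\in\Z^3$ has coordinates $X=\sum m_je_j$, $Y=\sum m_jf_j$. That is,
\begin{equation}\label{eq:lattice}
X=\frac k{\sqrt{2pq}},\qquad Y=n\sqrt{\frac{\rho+2}2},
\end{equation}
where $n=m_2-m_3$ and $k=pn+2(pm_3-qm_1)$. As $p$ and $q$ are coprime, $\Lambda$ consists of the
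points \eqref{eq:lattice} for all integers $k,n$ with $k\equiv pn\pmod2$.

\begin{prop}\label{prop:equal}
If $D\leq4$ then $\Phi>0$ on $\Lambda$. If $D\geq5$ then $\Phi<0$ at some point of $\Lambda$.
\end{prop}
\begin{proof}
On each line with $n\neq0$ we have $Y^2\geq\frac32$, so \eqref{eq:Phisym} increases with $X^2$. We
first examine the lines $n=\pm1$. On these,
\begin{equation}\label{eq:axis}
\Phi(0,Y)=\Big(\frac\rho2+\frac14\Big)^2-(\rho-1)(\rho+2)=-\frac{3D}{16q^2}.
\end{equation}
If $p$ is even, \eqref{eq:axis} is the least value of $\Phi$ at a lattice point of these lines. In
this case $q$ is odd and $D\equiv5\pmod8$. So $D\leq4$ implies $D<0$, and \eqref{eq:axis} is positive
for $D\leq4$ and negative for $D\geq5$.

If $p$ is odd, the least value occurs at $k=\pm1$, where $X^2=1/(2pq)$. There
\[
q^2\Phi=-\frac{3D}{16}+\Theta,\qquad\Theta=\frac12+\frac5{4\rho}-\frac1{\rho^2}+\frac1{4p^2}.
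\]
When $D\leq4$ we have $4\rho^2+4\rho\leq15$, so $1\leq\rho\leq\frac32$. Then
$5/(4\rho)-1/\rho^2\geq\frac14$, whence $\Theta>\frac34$ and $\Phi>0$. When $D\geq5$ we have $p>q$, so
$p\geq3$. Then $\Theta\leq\frac12+\frac{25}{64}+\frac1{36}<\frac{15}{16}$ and $\Phi<0$.

It remains to check the other lines when $D\leq4$, in which case $\rho\leq\frac32$. For $|n|\geq2$ we
have $Y^2\geq6$ and $\Phi\geq(Y^2-\frac34)^2-Y^2>0$. For $n=0$ we have
$\Phi=(X^2-\frac34)^2+2(\rho-1)X^2/\rho$. This is positive for all $X$ if $\rho>1$. If $p=q=1$ it is
positive on $\Lambda$, because there $X^2=k^2/2$ with $k$ even.
\end{proof}

Propositions \ref{prop:flat}, \ref{prop:Fourier}, \ref{prop:reduce} and \ref{prop:equal} together
prove the classification in theorem \ref{thm:main}.

\begin{cor}
For every integer $\mu\geq1$ there are infinitely many pairwise non-congruent Hamiltonian stable
Lagrangian cones in $\C^3$ with an isolated singularity, nowhere vanishing mean curvature and
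minimal Maslov number $2\mu$.
\end{cor}
\begin{proof}
In the coordinates \eqref{eq:lattice} the vector $b$ has $(k,n)=(2(p-q),0)$, which is $p-q$ times a
primitive vector of $\Lambda$. So the periods of $d\beta$ form the group $2\pi(p-q)\Z$, and the
minimal Maslov number is $2(p-q)$. Take $p=q+\mu$ with $q$ prime to $\mu$. Then $D<0$ for all large
$q$. These cones are distinguished by the length $\kappa=\mu\sqrt{2/(pq)}$ of their mean curvature
on the unit sphere.
\end{proof}

\begin{rem}
Since $D=(2p+q)^2-12q^2$, the condition $D<0$ means $\rho<\sqrt3-\frac12$, and $D$ is never zero. If
$q$ is odd then $D\equiv5\pmod8$, and if $q$ is even then $4$ divides $D$. So the only other stable
cones have $D=4$ and $q=2l$, where $(p+l)^2-12l^2=1$. This Pell equation produces the exceptional
pairs in the introduction. For these cones the lines $n=\pm1$ do cross the region $\Phi<0$, but they
do so between two consecutive lattice points.
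\end{rem}

\section{Local minimality and coverings.}\label{sec:local}

The Hamiltonian deformations of $\caC(\bp)$ can be written down explicitly in action-angle
coordinates. Put $s=r^2/2$ and regard $h\in C_c^\infty(\caC(\bp)\setminus\{0\})$ as a function of
$(s,\theta)\in(0,\infty)\times T$. Let $u=\nabla_\theta h$, which takes values in $E$, and set
\[
\caD h=\big(s^{-1}\nabla_\theta h,\ s^{-1}\nabla_\theta^2h,\ \nabla_\theta h_s,\ sh_{ss}\big).
\]
The norm $\sup|\caD h|$ is unchanged when the deformation is dilated. When it is small we define a
map $z^h$ from $\caC(\bp)\setminus\{0\}$ to $\C^3$ by
\begin{equation}\label{eq:graph}
z^h_j=\sqrt{2w_j(s+u_j)}\;e^{i(\theta_j-h_s)},\qquad j=1,2,3.
\end{equation}
Using $\sum w_j\,d\theta_j=0$ and $\sum w_ju_j=0$ we find
\[
\sum_j\tfrac12|z^h_j|^2\,d\arg z^h_j=d(h-sh_s),
\]
so $z^h$ is Lagrangian. The same two identities show that the family $f_t=z^{th}$ satisfies
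$f_t^*(\partial_tf\rfloor\omega)=dh$. Thus $z^h$ is a Hamiltonian deformation of the cone, equal to
the cone outside the support of $h$. It is the graph of $dh$ in a Weinstein chart. The next result
completes the proof of theorem \ref{thm:main}.

\begin{prop}\label{prop:local}
Suppose $\caC(\bp)$ is Hamiltonian stable. There exists $\varepsilon>0$ such that, for every non-zero
$h\in C_c^\infty(\caC(\bp)\setminus\{0\})$ with $\sup|\caD h|\leq\varepsilon$,
\[
\Vol(z^h)-\Vol(z^0)\geq\tfrac14\caQ(h)>0,
\]
where the volumes are taken over any compact set containing the support of $h$.
\end{prop}
\begin{proof}
In this proof $K_1,K_2,\ldots$ are positive constants depending only on $\bp$. From
\eqref{eq:graph} we have $|z^h_j|^2=r^2w_j(1+u_j/s)$ and
\[
d\log z^h_j=\frac{ds+du_j}{2(s+u_j)}+i(d\theta_j-dh_s).
\]
Evaluating these forms on $s\partial_s$ and on an orthonormal basis of $E$, we see that the volume
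element of $z^h$ is $V(\caD h)$ times that of the cone. Here $V$ is a function which is smooth near
the origin, depends only on $\bp$ and has $V(0)=1$. In particular $z^h$ is an immersion when
$\varepsilon$ is small. The first and second derivatives of $\Vol(z^{th})$ at $t=0$ are $0$ and
$\caQ(h)$. So Taylor's theorem for $V$ gives
\begin{equation}\label{eq:Taylor}
\Vol(z^h)-\Vol(z^0)\geq\tfrac12\caQ(h)-K_1\varepsilon\int_{\caC(\bp)}|\caD h|^2.
\end{equation}

By propositions \ref{prop:reduce} and \ref{prop:equal}, $\Phi$ is positive on the discrete set
$\Lambda$. Its leading term is $|v|^4$, so $\Phi(v)\geq K_2(1+|v|^4)$ on $\Lambda$. By \eqref{eq:Q} the
function $g=r^{-1/2}h$ on the cylinder $\R\times T$ satisfies $\|g\|_{W^{2,2}}^2\leq K_3\caQ(h)$. Each
entry of $\caD h$ is $r^{-3/2}$ times a constant linear combination of derivatives of $g$ in
$(\tau,\theta)$ of order at most two. As the volume element is $r^3\,d\tau\,dA$, it follows that
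\[
\int_{\caC(\bp)}|\caD h|^2\leq K_4\caQ(h).
\]
Now take $\varepsilon\leq1/(4K_1K_4)$ in \eqref{eq:Taylor}.
\end{proof}

Finally we consider finite coverings of the link. These correspond to the lattices $\Lambda'\subset E$
which contain $\Lambda$, the degree being the index $[\Lambda':\Lambda]$. The proof of proposition
\ref{prop:Fourier} applies unchanged, so the covering cone is stable exactly when $\Phi\geq0$ on
$\Lambda'$.

\begin{prop}\label{prop:covers}
If $1<p/q<\sqrt3-\frac12$ then $\caC(p,q,q)$ has a Hamiltonian stable connected covering of every
degree. On the other hand, every $\caC(\bp)$ with $\bp\neq(1,1,1)$ has an unstable finite covering.
\end{prop}
\begin{proof}
In the first case $D<0$ and $\rho>1$. By \eqref{eq:axis} and the last paragraph of the proof of
proposition \ref{prop:equal}, $\Phi$ is positive on the whole of each line $n\in\Z$. For any integer
$l\geq1$, adjoin to $\Lambda$ the vector with $(k,n)=(2/l,0)$. The resulting lattice lies on these
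lines and contains $\Lambda$ with index $l$.

For the second statement, the quadratic form \eqref{eq:B} has trace $-\kappa^2<0$. It is therefore
negative somewhere on the circle $|v|^2=\frac34$, and $\Phi<0$ on a non-empty open set. This set meets
$\frac1l\Lambda$ for large $l$.
\end{proof}

\begin{rem}
Suppose a closed $3$-form is at most the volume form on every oriented Lagrangian plane, with equality
along $\caC(\bp)$. By Stokes' theorem every finite covering of $\caC(\bp)$ is then stable, and so
$\bp=(1,1,1)$ by proposition \ref{prop:covers}. Hence no calibration can show that the other cones
satisfying \eqref{eq:criterion} minimise globally. The same obstacle is present in $\C^2$, where it
was overcome for discs in \cite{GaiLO} by an argument based on conformal parameterisations.
\end{rem}

\appendix

\section{The choice of line.}\label{app:line}

Here we prove lemma \ref{lem:choice}. We use \eqref{eq:relations} throughout. Since
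$\kappa\leq\frac12$, its first relation gives
\begin{equation}\label{eq:circle}
2\leq c^2+\gamma^2\leq2.0625.
\end{equation}

\subsection*{The case $c\leq-\frac12$.}
Take $Y=0$. Every $X\in I(0)$ has $X\geq\frac{\sqrt3}2-\frac14>0.616$, so
$\Psi\leq-\frac12X^2+\frac3{16}<0$.

\subsection*{The case $-\frac12<c<0$.}
Here $\gamma>1.32$ by \eqref{eq:circle}, and $N\leq3.0625$. Therefore $d\geq\gamma/N>0.43$ and
$d\leq\sqrt{N/6}<0.72$. Take $Y=d$. Then $\xi(Y)>0.48$, so every $X\in I(Y)$ has $X>0.23$ and
$2\gamma X>0.6$. Since $c(X^2-Y^2)\leq\frac12Y^2$, we get
\[
\Psi\leq\tfrac12\max(Y^2,\tfrac38)-0.6\,Y.
\]
This is negative for $0.43<Y<0.72$.

\subsection*{The case $c\geq0$, $d>0$.}
Now $c<1.44$ and $3\leq N<3.43$, so $d\leq\sqrt{N/6}<\sqrt3/2$. Let $Y$ be the largest multiple of $d$
which does not exceed $\sqrt3/2$. Then $Y\geq d$ and
\begin{equation}\label{eq:d}
d>\sqrt3/2-Y.
\end{equation}
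The function $t(N-2t^2)$ increases on $[0,\sqrt{N/6}]$, so
\begin{equation}\label{eq:gamma}
\gamma\geq t(3-2t^2)\quad\text{whenever }0\leq t\leq d.
\end{equation}

If $Y\geq0.73$ then $\xi(Y)<0.47$, so $0\leq X<Y$ on $I(Y)$, and also $Y^2>\frac38$. No term of
\eqref{eq:Psi} is positive and we are done.

If $Y<0.577$ then $Y=d$, for otherwise $Y+d\leq3Y/2<\sqrt3/2$, contrary to \eqref{eq:d}. In that case
\eqref{eq:d} gives $Y=d>\sqrt3/4>0.433$.

So we may assume $0.433<Y<0.73$. Then $I(Y)=[\xi(Y)-\frac14,\xi(Y)+\frac14]$ consists of positive
numbers, and
\[
\frac\Psi{XY}=U-2\gamma,\qquad U=c\Big(\frac XY-\frac YX\Big)+Z,\qquad
Z=\frac{(\frac38-Y^2)_+}{2XY}.
\]
We divide the range of $Y$ into four intervals and bound each quantity in turn.
\[
\begin{array}{c|c|c|c|c|c|c}
Y & d> & \gamma\geq & c\leq & X/Y\leq & Z\leq & U\leq\\ \hline
{[0.66,\,0.73)}   & 0.136 & 0.40 & 1.44 & 1.23 & 0    & 0.61\\
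{[0.615,\,0.66)}  & 0.206 & 0.60 & 1.44 & 1.40 & 0    & 0.99\\
{[0.577,\,0.615)} & 0.25  & 0.71 & 1.25 & 1.56 & 0.11 & 1.26\\
{(0.433,\,0.577)} & 0.433 & 1.13 & 0.89 & 2.31 & 0.55 & 2.23
\end{array}
\]
The bound on $d$ comes from \eqref{eq:d} in the first three rows and from $Y=d$ in the last. The
bounds on $\gamma$ and $c$ then follow from \eqref{eq:gamma} and \eqref{eq:circle}. If $Y_0<Y_1$ are the
endpoints of the interval, the next two columns come from
\[
\frac XY\leq\frac{\xi(Y_0)+\frac14}{Y_0},\qquad
Z\leq\frac{(\frac38-Y_0^2)_+}{2(\xi(Y_1)-\frac14)Y_0}.
\]
The last column follows because $c\geq0$ and $t-1/t$ is increasing. In every row $U<2\gamma$, so
$\Psi<0$ on $I(Y)$. This proves the lemma.

\begin{thebibliography}{99}

\bibitem{BhaOS} A Bhattacharya, G Orriols \& A Skorobogatova, \textit{Sharp partial regularity of
Hamiltonian stationary and special Lagrangian graphs}, arXiv 2608.27324 (2026).

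\bibitem{CheY} J Chen \& Y Yuan, \textit{Hamiltonian stationary cones with isotropic links},
arXiv 1704.05553 (2017).

\bibitem{GaiLO} F Gaia, X Li \& G Orriols, \textit{All stable Schoen--Wolfson cones are minimizing},
arXiv 2611.27966 (2026).

\bibitem{HarL} R Harvey \& H B Lawson, \textit{Calibrated geometries}, Acta Math.\ 148 (1982),
47--157.

\bibitem{HasK} M Haskins \& N Kapouleas, \textit{Twisted products and
$SO(p)\times SO(q)$-invariant special Lagrangian cones}, arXiv 1005.1419 (2010).

\bibitem{HelR} F H\'elein \& P Romon, \textit{Hamiltonian stationary tori in the complex projective
plane}, Proc.\ London Math.\ Soc.\ 90 (2005), 472--496.

\bibitem{Iri} H Iriyeh, \textit{Hamiltonian minimal Lagrangian cones in $\C^m$}, Tokyo J.\ Math.\ 28
(2005), 91--107.

\bibitem{LeeW} Y-I Lee \& M-T Wang, \textit{Hamiltonian stationary cones and self-similar solutions
in higher dimension}, arXiv 0802.0359 (2008).

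\bibitem{Oh} Y-G Oh, \textit{Volume minimization of Lagrangian submanifolds under Hamiltonian
deformations}, Math.\ Z.\ 212 (1993), 175--192.

\bibitem{SchW} R Schoen \& J Wolfson, \textit{Minimizing area among Lagrangian surfaces: the mapping
problem}, J.\ Differential Geom.\ 58 (2001), 1--86.

\bibitem{Sim} J Simons, \textit{Minimal varieties in Riemannian manifolds}, Ann.\ of Math.\ 88
(1968), 62--105.

\end{thebibliography}
\end{document}
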